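\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\tikzset{ori/.style={postaction={decorate,decoration={markings,
  mark=at position 0.6 with {\arrow{stealth}}}}}}

\begin{document}
\title{Simple closed curves generate $SL_3$ skein algebras}
\author{Claude}
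\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact oriented surface of genus $g$. Santharoubane showed that its Kauffman bracket skein algebra is generated by the Humphries curves when $\Sigma$ has at most one boundary component. His proof uses the fact that multicurves span this algebra, which is false for $SL_3$. We prove that the $SL_3$ skein algebra is nevertheless generated by non-separating simple closed curves whenever $g\ge3$ and $(q^4-1)(q^6-1)$ is invertible. The bound on $g$ is sharp, and at $q=1$ the statement fails even if Poisson brackets are allowed. The proof compares the factorizations of a web given by its different perfect matchings. It follows that $4g+2$ oriented curves generate the algebra when $g\ge3$ and $\Sigma$ has at most one boundary component.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $\Sigma$ be a compact connected oriented surface of genus $g$. Its Kauffman bracket skein algebra, a quantization of the $SL_2$ character variety, is spanned by multicurves and hence generated by simple closed curves. Bullock \cite{Bullock} found a finite generating set, of size exponential in $g$. Santharoubane \cite{San} then showed that far fewer curves are needed for generic $q$. If $\Sigma$ has at most one boundary component, the $2g+1$ Humphries curves, whose Dehn twists generate the mapping class group, also generate the skein algebra.

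The $SL_3$ skein algebra $\Sk(\Sigma)$ is spanned by the trivalent webs of Kuperberg \cite{Kup}. Frohman and Sikora \cite{FS} proved that it is finitely generated, and recently Kim, L\^e, and Yu \cite{KLY} gave an algorithm that computes a finite presentation. Their generators are webs, indexed by the Hilbert basis of a monoid attached to a triangulation. At $q=1$, the algebra is the coordinate ring of the $SL_3$ character variety \cite{Sikora}. Lawton \cite{Lawton} determined its minimal number of generators when $\partial\Sigma\neq\emptyset$. For one boundary component this is a polynomial of degree six in $g$, equal to $1629$ when $g=3$.

These results leave open whether Santharoubane's theorem holds for $SL_3$, and even whether all simple closed curves together generate $\Sk(\Sigma)$. The first obstacle is the theta graph in a pair of pants. In the study of line operators it is treated as an additional generator, alongside the simple loops \cite{Xie,CGT}. Classically this is unavoidable: we show that for $g\geq2$, simple closed curves do not generate the character ring even as a Poisson algebra (Proposition \ref{prop:classical}). The quantum algebra behaves differently.

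\begin{theoremA}[= Theorem \ref{thm:main}, Proposition \ref{prop:low}]
Let $\Sigma$ have genus $g\ge1$ and any number of boundary components. Suppose that $q^4-1$ and $q^6-1$ are invertible in the ground ring. Then $\Sk(\Sigma)$ is generated by non-separating simple closed curves if and only if $g\ge3$ or $\Sigma$ is the closed torus.
\end{theoremA}

Contracting the edges of a perfect matching turns a web into a system of immersed loops. If there is more than one loop, the web is a product up to terms with fewer vertices. By varying the matching and using commutators, we reduce all webs to one family, which we call necklaces (Proposition \ref{prop:reduce}). The smallest necklace is the theta graph. To reach it, we take a web with six vertices on the three-holed torus and factor it in two ways, into three simple curves and into two. The two expansions differ by a factor $(q^2+1+q^{-2})-3=(q-q^{-1})^2$, which we can invert (Proposition \ref{prop:hex}). A computation in an annulus then removes the separating curves (Proposition \ref{prop:sep}).

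Comparing a product with its braided opposite, and dividing by a scalar that vanishes at $q=1$, is the device used in \cite{San} for two curves meeting once. A device of the same kind is used in \cite{OQY,Dey} to generate quantized coordinate rings by generalized quantum minors. Our Lemma \ref{lem:comm} is a form of Goldman's bracket formula \cite{Goldman}. Theorem A and the argument of \cite{San} give the following.

\begin{corollaryB}[= Corollary \ref{cor:humphries}]
Under the same assumption on $q$, let $g\ge3$ and let $\Sigma$ have at most one boundary component. Then $\Sk(\Sigma)$ is generated by the $2g+1$ Humphries curves, each taken with both orientations.
\end{corollaryB}

Thus $14$ curves replace the $1629$ classical generators in genus three. Remark \ref{rem:open} records what our methods leave undecided.

\section{Preliminaries}\label{prelim}

\subsection{Webs and the skein algebra}\label{ss:webs}
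Let $\K$ be a non-zero commutative ring with an invertible element $q^{1/3}$, and put
\[
z:=q-q^{-1},\qquad [2]:=q+q^{-1},\qquad [3]:=q^2+1+q^{-2}=[2]^2-1=z^2+3.
\]
Except in Proposition \ref{prop:classical}, \emph{we assume that $z$, $[2]$, and $[3]$ are invertible}. Equivalently, $q^4-1$ and $q^6-1$ are invertible.

A \emph{web} is an oriented graph embedded in $\Sigma$, possibly with circle components, in which each vertex is a trivalent sink or a trivalent source. The $\K$-module $\Sk(\Sigma)$ is generated by the isotopy classes of webs, subject to the following relations for a face that is a disc.

\noindent\emph{(W1)} A circle can be removed at the cost of a factor $[3]$.

\noindent\emph{(W2)} A bigon equals $-[2]$ times a single edge.

\noindent\emph{(W3)} A square equals the sum of the two webs in which its four outer edges are joined in pairs by disjoint arcs.

A crossing has two resolutions $S$ and $I$, drawn below. We call the middle edge of $I$ its \emph{bar}.
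\begin{center}
\begin{tikzpicture}[scale=0.9,thick]
\draw[ori] (0,0) to[bend right=35] (0,1.8);
\draw[ori] (1,0) to[bend left=35] (1,1.8);
\node at (0.5,-0.4) {$S$};
\draw[ori] (3,0)--(3.5,0.55); \draw[ori] (4,0)--(3.5,0.55);
\draw[ori] (3.5,1.25)--(3.5,0.55);
\draw[ori] (3.5,1.25)--(3,1.8); \draw[ori] (3.5,1.25)--(4,1.8);
\node at (3.5,-0.4) {$I$};
\draw[ori] (6,0.9)--(6.8,0.9);
\draw[ori] (8,0.9) to[bend right=70] (6.8,0.9);
\draw[ori] (8,0.9) to[bend left=70] (6.8,0.9);
\draw[ori] (8,0.9)--(8.8,0.9);
\fill[gray] (7.4,0.9) circle (0.13);
\node at (7.4,-0.4) {a bead (\S\ref{ss:beads})};
\end{tikzpicture}
\end{center}
A diagram with crossings represents an element of $\Sk(\Sigma)$ by the rule
\begin{equation}\label{eq:cross}
\text{crossing of sign }\ep\ =\ q^{-\ep/3}\,(I+q^{\ep}S),\qquad \ep=\pm1 .
\end{equation}
Placing one diagram over another makes $\Sk(\Sigma)$ an associative algebra \cite{Kup,FS}. The webs to which none of \emph{(W1)--(W3)} applies, taken up to isotopy in $\Sigma\times[0,1]$, form a basis \cite{SW,FS}.

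By a \emph{curve} we mean an oriented simple closed curve, and $\bar a$ denotes the curve $a$ reversed. A \emph{loop} is an immersed oriented circle. We write $\Nn\subseteq\Sk(\Sigma)$ for the span of all \emph{non-empty} products of non-separating curves. It is closed under multiplication and stable under the mapping class group.

\subsection{Matchings and products}\label{ss:match}
The \emph{order} of a web is its number of sinks. Let $\Cc_k$ be the subalgebra generated by the webs of order at most $k$. Thus $\Cc_0$ is the subalgebra generated by all curves. A diagram with $s$ sinks and $d$ crossings lies in $\Cc_{s+d}$. A connected web of order $k\ge1$ is \emph{decomposable} if it lies in $\Cc_{k-1}$.

Such a web is a cubic bipartite graph, possibly with multiple edges. By K\"onig's theorem, its edge set is a disjoint union of three perfect matchings. In particular, every edge lies on a cycle. Cycles are always embedded, and a cycle is \emph{alternating} for a matching $M$ if every second edge belongs to $M$. We refer to \cite{LP} for the theorems of K\"onig and Hall.

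Let $M$ be any matching of a web $W$. Each $p\in M$ is the bar of a copy of $I$. For $J\subseteq M$, let $W_J$ be the web obtained by replacing $I$ with $S$ at each $p\in J$, and write $W_p:=W_{\{p\}}$. Let $W/M$ be the immersed web obtained by contracting each $p\in M$ to a transverse double point. If $M$ is perfect, then $W/M$ is a system of loops.

Suppose that $W/M$ is a union of immersed webs $L_1,\dots,L_r$ with no common edge. A double point is \emph{mixed} if it lies on two different $L_i$. Make each $L_i$ into a diagram $D_i$ by choosing its over-crossings arbitrarily. By \eqref{eq:cross},
\begin{equation}\label{eq:expand}
D_1\cdots D_r=(\text{a power of }q^{1/3})\cdot\sum_{J\subseteq M}q^{\ep(J)}\,W_J,
\qquad \ep(J):=\sum_{p\in J}\ep_p,
\end{equation}
where $\ep_p$ is the sign of the crossing at $p$ in the product diagram.

\subsection{Beads, necklaces, and thetas}\label{ss:beads}
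Along a path or cycle in a web, give each interior vertex the \emph{letter} $\Lt$ or $\Rt$, according to the side on which its third edge lies. A \emph{bead} is a cycle of length two whose two letters agree. It need not bound a disc in $\Sigma$. To \emph{thread} a bead on an edge of an abstract ribbon graph is to replace that edge by the picture above.

A \emph{necklace} of order $k\geq1$ is a web which, as a ribbon graph, is a circle with $k$ beads threaded on it. Its regular neighbourhood is planar, with $k$ \emph{small} boundary circles inside the beads and two \emph{large} ones. A \emph{theta} is a necklace of order one. Its neighbourhood is a pair of pants, whose boundary circles we call its \emph{cuffs}. All thetas are isomorphic as oriented ribbon graphs, and their symmetries permute the three cuffs cyclically. Two disjoint circles joined by one copy of $I$ form a theta.

\section{Reduction to necklaces}\label{reduce}

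\subsection{Criteria for decomposability}

\begin{lemma}\label{lem:criteria}
A connected web $W$ of order $k\ge1$ is decomposable in each of the following cases.
\begin{enumerate}
\item[\rm(i)] For some matching $M$, $W/M$ is a union of two non-empty immersed webs with no common edge.
\item[\rm(ii)] The vertices of some cycle can be grouped into consecutive pairs, each reading $\Lt\Rt$ or $\Rt\Lt$.
\item[\rm(iii)] Some perfect matching has an alternating cycle of length divisible by four. This holds whenever $W$ has a cycle of length four.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sinks and double points of $W/M$ number $k$ in total. Since $W$ is connected, at least one double point is mixed. Hence $D_1,D_2\in\Cc_{k-1}$. In \eqref{eq:expand}, every term other than $W$ has order less than $k$.

(ii) Let $M$ consist of the edges of the cycle that join the two vertices of a pair. The image of the cycle in $W/M$ goes straight through each double point. It is therefore a closed strand, and (i) applies.

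(iii) For a perfect matching $M$, define a permutation $\phi_M$ of the edge set as follows. If $M$ pairs a sink $u$ with a source $w$, then $\phi_M$ maps the edges at $u$ to the edges at $w$, preserving the cyclic order and fixing the edge of $M$. It sends an edge entering a double point of $W/M$ to the opposite edge. So $\phi_M$ has $k+\ell(M)$ cycles, where $\ell(M)$ is the number of loops of $W/M$.

Let $M'$ be obtained from $M$ by switching along an alternating cycle of length $2j$. Then $\phi_M^{-1}\phi_{M'}$ permutes the triples of edges at the sinks by a $j$-cycle, and it preserves their cyclic orders. Rotating a triple is an even permutation, and exchanging two triples is odd. Hence $\phi_M^{-1}\phi_{M'}$ has sign $(-1)^{j-1}$. If $j$ is even, then one of $\ell(M)$ and $\ell(M')$ is even, and (i) applies.

Finally, in a partition of the edges into three perfect matchings, two opposite edges of any cycle of length four lie in the same matching.
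\end{proof}

\begin{lemma}\label{lem:comm}
Let $U$ be a web of order $k+1$, with a perfect matching $M$ such that $U/M$ consists of two loops having at least two mixed double points. Then, for suitable signs,
\[
\sum_{p\ \mathrm{mixed}}\pm\,U_p\in\Cc_{k-1}.
\]
\end{lemma}

\begin{proof}
Each loop has at most $k-1$ self-intersections, so $D_1D_2$ and $D_2D_1$ lie in $\Cc_{k-1}$. Hence so do the two corresponding sums in \eqref{eq:expand}. Their signs $\ep_p$ differ exactly at the mixed points. In the difference of the sums, $U$ cancels, and $U_p$ has coefficient $\pm z$ if $p$ is mixed and $0$ otherwise. All remaining terms have order at most $k-1$.
\end{proof}

We shall construct $U$ by \emph{pinching}. Let $\alpha$ be an arc in the complement of a web $W$, running from the right side of one edge to the left side of another. Pull the two edges together along $\alpha$, and replace the resulting copy of $S$ by $I$. This gives a web $U$ with a new bar $p$, and $U_p=W$. If the two edges lie outside a perfect matching $M$ and $W/M$ is a single loop, then $U/(M\cup\{p\})$ consists of two loops and $p$ is mixed.

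\subsection{The exchange move}\label{ss:exchange}
Consider three parallel upward strands in a disc, and let $E_i$ be a copy of $I$ on the strands $i$ and $i+1$. We read words from bottom to top.
\begin{center}
\begin{tikzpicture}[scale=0.85,thick]
\draw (0,0)--(0.5,0.4)--(1,0);
\draw[line width=2pt] (0.5,0.4)--(0.5,1);
\draw (0,2.4)--(0,1.4)--(0.5,1)--(1.5,1.4)--(2,1)--(2,0);
\draw[line width=2pt] (1.5,1.4)--(1.5,2);
\draw (1,2.4)--(1.5,2)--(2,2.4);
\foreach \x/\n in {0/1,1/2,2/3}{\node[below] at (\x,0) {\small$\n$};
  \node[above] at (\x,2.4) {\small$\n'$};}
\node at (-1.1,1.2) {$E_1E_2$};
\begin{scope}[xshift=5cm]
\draw (2,0)--(1.5,0.4)--(1,0);
\draw[line width=2pt] (1.5,0.4)--(1.5,1);
\draw (2,2.4)--(2,1.4)--(1.5,1)--(0.5,1.4)--(0,1)--(0,0);
\draw[line width=2pt] (0.5,1.4)--(0.5,2);
\draw (1,2.4)--(0.5,2)--(0,2.4);
\foreach \x/\n in {0/1,1/2,2/3}{\node[below] at (\x,0) {\small$\n$};
  \node[above] at (\x,2.4) {\small$\n'$};}
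\node at (3.1,1.2) {$E_2E_1$};
\end{scope}
\end{tikzpicture}
\end{center}
A \emph{zigzag} is a path $v_1v_2v_3v_4$ on four distinct vertices in which $v_2$ and $v_3$ have different letters. It has a disc neighbourhood in which the web is $E_1E_2$ or $E_2E_1$. To \emph{exchange} it is to replace one picture by the other. This preserves connectedness and order. We call the zigzag \emph{admissible} if, outside the disc, some upper end is joined to some lower end by a path in the web.

\begin{lemma}\label{lem:exchange}
Let $W$ be a connected web that is not decomposable, and let $W'$ be obtained by exchanging an admissible zigzag. Then $W'$ is not decomposable.
\end{lemma}

\begin{proof}
By symmetry, assume that $W$ contains $E_1E_2$. Let $k$ be its order.

We first find a perfect matching $M$ containing both bars. Delete the four vertices, and suppose that the remaining graph has no perfect matching. By Hall's theorem, it has a set $X$ of sinks whose set $X'$ of neighbours satisfies $|X'|\le|X|-1$. The only edges of $W$ from a deleted source to $X$ are among the three upper ends. Counting edges gives $3|X|-3\le3|X'|$, so equality holds. Hence all three upper ends lead to $X$, and every edge at $X'$ leads to $X$. So $X\cup X'$ is attached to the rest of $W$ exactly by the upper ends. This contradicts admissibility.

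By Lemma \ref{lem:criteria}(i), $W/M$ is a single loop. Pinch the ends $1'$ and $2'$, to get a web $U$ containing $E_1E_2E_1$. After contraction, the three strands in the disc cross each other once each, and they belong to two different loops. Therefore exactly two of these double points are mixed, one of them being the top one. We apply Lemma \ref{lem:comm}.

The top bar gives $U_p=W$, and the bottom bar gives $U_p=W'$. For the middle bar, $U_p$ contains $E_1E_1$, to which \emph{(W2)} applies. For a bar outside the disc, $U_p$ contains $E_1E_2E_1$, to which \emph{(W3)} applies. In these last two cases $U_p\in\Cc_{k-1}$. Thus either $W$ or $W\pm W'$ lies in $\Cc_{k-1}$. The first is excluded, and the second proves the lemma.
\end{proof}

The picture shows how an exchange affects paths between the ends of $E_1E_2$. The three-vertex paths with constant letter are $2$--$3$ and $1'$--$2'$, and each loses two vertices. The four-vertex paths $1$--$2'$, $1$--$3'$, and $2$--$3'$ also lose two vertices. The only other four-vertex path is $2$--$2'$, which reads $\Lt\Lt\Rt\Rt$. The mirror statements hold for $E_2E_1$.

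\begin{proposition}\label{prop:reduce}
Let $k\ge1$. If every necklace of order $k$ in $\Sigma$ is decomposable, then $\Cc_k=\Cc_{k-1}$.
\end{proposition}

\begin{proof}
Suppose that $\Cc_k\ne\Cc_{k-1}$. A web is the product of its components, so some connected web of order $k$ is not decomposable. Among all such webs $W$ and all their cycles $C$, choose a pair with $C$ as short as possible. We show that $W$ is a necklace.

Step 1 ($C$ is a bead). By Lemma \ref{lem:criteria}(iii), $C$ does not have length four. Suppose that its length is at least six. By Lemma \ref{lem:criteria}(ii), its cyclic word is not a power of $\Lt\Lt\Rt\Rt$. So either some letter differs from both of its neighbours, or three consecutive letters agree.

In the first case, take consecutive vertices $v_1,\dots,v_4$ of $C$ such that the letter of $v_2$ differs from those of $v_1$ and $v_3$. They form a zigzag, which is admissible because of the rest of $C$. Along it, $C$ reads neither $\Lt\Lt\Rt\Rt$ nor $\Rt\Rt\Lt\Lt$.

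In the second case, let $v_1,v_2,v_3$ be the three vertices. The third edge at $v_2$ lies on a cycle. So it begins a path which meets $C$ only at its ends and returns to $C$ at a vertex $v\neq v_2$. After reversing $C$ if necessary, $v\neq v_3$. Let $v_4$ be the other end of the third edge at $v_3$. It is not on $C$, since $C$ is shortest, and $v_1v_2v_3v_4$ is a zigzag. The ends on one side of its disc are the third edge at $v_2$ and two edges at $v_4$. Those on the other side are two edges at $v_1$ and an edge of $C$ at $v_3$. Follow the chosen path, starting from $v_4$ if it passes through $v_4$, and then continue along $C$ to $v_1$. This shows that the zigzag is admissible.

In both cases the exchange shortens $C$ by two, contrary to Lemma \ref{lem:exchange} and the choice of $C$. So $C$ has length two, and it is a bead by Lemma \ref{lem:criteria}(ii). If $k=1$, we are done.

Step 2 (each bead is followed by a bead). Let $k\ge2$ and fix any bead of $W$. Then $W$ is obtained from a ribbon graph $W^\circ$ by threading this bead on an edge $e$. Let $u$ be the sink at which $e$ ends. Let $f,f'$ be the other edges at $u$, and $w,w'$ their sources.

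Choose a perfect matching $M$ of $W^\circ$ containing $e$, and a shortest $M$-alternating cycle $Z$ through $e$. They exist by K\"onig's theorem, and we may assume that $f\in Z$. Suppose that $w'\ne w$. Then $w'\notin Z$, for otherwise $f'$ would be a shortcut giving a shorter alternating cycle through $e$.

In $W$, consider the path formed by the sink of the bead, the source of the bead, $u$, and $w'$. For one of the two choices of its first edge it is a zigzag. The other edge of the bead joins $1$ to $1'$ in $E_1E_2$, or $3$ to $3'$ in $E_2E_1$. So the zigzag is admissible. The picture shows that the exchanged web $W'$ is $W^\circ$ with a bead threaded on an edge at $w'$, hence on an edge outside $Z$.

The matching $M$ extends to both $W$ and $W'$. In them, $Z$ gives alternating cycles of lengths $|Z|+2$ and $|Z|$ respectively. By Lemma \ref{lem:criteria}(iii), one of $W$ and $W'$ is decomposable, contrary to Lemma \ref{lem:exchange}.

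Hence $w=w'$, and $f\cup f'$ is a bead by Lemma \ref{lem:criteria}(ii). Since $W$ is connected, it is a necklace.
\end{proof}

\section{Factorization of the hexagonal web}\label{hex}

\subsection{Two factorizations}\label{ss:two}
Let $H$ be the following ribbon graph. It has sinks $u_i$ and sources $w_j$ for $i,j\in\Z/3$, and one edge $(i,j)$ from $w_j$ to $u_i$. The cyclic order at $u_i$ is by increasing $j$, and that at $w_j$ is by increasing $i$. We use the perfect matchings
\[
M_t:=\{(i,j)\mid j-i=t\}\quad(t\in\Z/3),\qquad M':=\{(i,j)\mid i+j=0\}.
\]
The matching $M'$ contains exactly one edge of each $M_t$.

The boundary circles of a neighbourhood of $H$ are parallel to the three hexagons $M_{t+1}\cup M_{t-1}$. So this neighbourhood is a three-holed torus. Let $\partial_t$ be the boundary circle parallel to $M_{t+1}\cup M_{t-1}$, oriented along the edges of $M_{t+1}$.

At a bar $(i,j)$, the incoming edge $(i,j\pm1)$ continues as
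\begin{equation}\label{eq:rule}
(i\pm1,j)\ \text{ through the double point},\qquad (i\mp1,j)\ \text{ through }S .
\end{equation}
Hence replacing $I$ by $S$ at all of $M_t$ leaves two circles,
\[
\omega_t:=H_{M_t}=\partial_{t+1}\,\bar\partial_{t-1}.
\]
Each bar of $M_t$ joins these two circles. Let $\theta_t$ be the theta obtained by keeping any one of the three bars. Two of its cuffs are $\partial_{t+1}$ and $\partial_{t-1}$. The third cuff and $\partial_t$ bound a two-holed torus.

\begin{proposition}\label{prop:hex}
For every embedding of the ribbon graph $H$ in $\Sigma$, the following congruences hold modulo $\Nn$.
\begin{enumerate}
\item[\rm(i)] $H\equiv[3]\,\theta_t+[2]\,\omega_t$ for each $t\in\Z/3$.
\item[\rm(ii)] $[2]\,z^2H\equiv-(\omega_0+\omega_1+\omega_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:rule}, $H/M_t$ consists of three curves $\gamma_i$, where $\gamma_i$ has the edges $(i,i+t+1)$ and $(i+1,i+t)$. Any two of them cross once, so they are non-separating. The double point at $u_i$ lies on $\gamma_i$ and $\gamma_{i-1}$, and the intersection sign of this ordered pair does not depend on $i$. The six orders in which the curves can be stacked therefore give the six non-constant sign vectors $\ep\in\{\pm1\}^{M_t}$. By \eqref{eq:expand},
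\[
P_\ep:=\sum_{J\subseteq M_t}q^{\ep(J)}H_J\ \equiv\ 0\qquad\text{for all non-constant }\ep .
\]
Write $P_+$ and $P_-$ for the two remaining sums.

The element $P_\ep$ is obtained by inserting $X_{\ep_p}:=I+q^{\ep_p}S$ at each $p\in M_t$. We have $zS=X_+-X_-$ and $zI=qX_--q^{-1}X_+$. Substituting these at the three bars gives
\[
z^3H_J\equiv(-q^{-1})^mP_+-(-q)^mP_-,\qquad m:=3-|J| .
\]
So the class $h_m$ of $H_J$ depends only on $m$, and $h_{m+2}+[2]h_{m+1}+h_m=0$. Here $h_0$, $h_1$, and $h_3$ are the classes of $\omega_t$, $\theta_t$, and $H$. It follows that
\begin{equation}\label{eq:Hp}
H_p\equiv-[2]\,\theta_t-\omega_t\qquad(p\in M_t),
\end{equation}
and that $H\equiv-[2]H_p-\theta_t\equiv[3]\theta_t+[2]\omega_t$.

(ii) By \eqref{eq:rule}, $H/M'$ consists of two curves $\gamma$ and $\delta$, formed by the edges with $i+j=1$ and $i+j=-1$. They cross three times with the same sign, so they are non-separating. The web $H_{M'}$ consists of three circles, and each bar of $M'$ joins two different ones. The homology classes of these circles add up to $[\gamma]+[\delta]$. The symmetry $(i,j)\mapsto(i+1,j-1)$ permutes the circles cyclically and preserves $\gamma$. Hence each circle has intersection number $\pm1$ with $\gamma$, and is non-separating.

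Put $T_r:=\sum_{J\subseteq M',\,|J|=r}H_J$. Up to units, the products $\gamma\delta$ and $\delta\gamma$ are the two elements
\begin{equation}\label{eq:Q}
Q_\pm=H+q^{\pm1}T_1+q^{\pm2}T_2+q^{\pm3}T_3 .
\end{equation}
Now $q^2Q_--q^{-2}Q_+=z\,([2]H+T_1-T_3)$, and $T_3\in\Nn$. Using \eqref{eq:Hp}, we get
\[
[2]H\equiv\sum_t\big([2]\theta_t+\omega_t\big).
\]
Multiply by $[3]$ and substitute $[3]\theta_t\equiv H-[2]\omega_t$. This gives
$[2][3]H\equiv3[2]H-\sum_t\omega_t$, which is (ii).
\end{proof}

\begin{corollary}\label{cor:theta}
Let $\theta$ be a theta with cuffs $c_1,c_2,d$. Suppose that the complement of its neighbourhood contains a two-holed torus with boundary $d\cup d'$. Then $\theta\in\Cc_0$. If moreover $c_1$, $c_2$, and $d'$ lie in $\Nn$ with both orientations, then $\theta\in\Nn$.
\end{corollary}

\begin{proof}
The pair of pants and the two-holed torus together form a three-holed torus. We can embed $H$ in it so that $\theta_0=\theta$ and $\partial_0$ is parallel to $d'$. Proposition \ref{prop:hex} then expresses $\theta$, modulo $\Nn$, as a linear combination of $\omega_0,\omega_1,\omega_2$.
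\end{proof}

Such a two-holed torus exists as soon as the complementary component beyond $d$ has positive genus. The curve $d'$ is allowed to bound a disc.

\subsection{Long necklaces}

\begin{proposition}\label{prop:neck}
If $g\ge1$, then every necklace $N$ of order $k\ge2$ is decomposable.
\end{proposition}

\begin{proof}
The $k$ edges connecting the beads form a perfect matching, with an alternating cycle of length $2k$. By Lemma \ref{lem:criteria}(iii), we may assume that $k$ is odd, so $k\geq3$. Let $Y$ be a regular neighbourhood of $N$.

Case 1 (some cycle of $N$ is non-separating in $\Sigma$). Since $Y$ is planar, two of its boundary circles are joined by an arc outside $Y$. Each bead has a left edge and a right edge, with a small circle between them. One large circle lies to the left of all the left edges, and the other lies to the right of all the right edges. Whichever two circles are joined, we can therefore extend the arc so that it runs from the right side of an edge $f_1$ to the left side of an edge $f_2$, where $f_1$ and $f_2$ belong to different beads.

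Let $M$ consist of one edge from each bead, avoiding $f_1$ and $f_2$. Let $p_i\in M$ be the edge in the bead of $f_i$. Then $N/M$ is a single loop with $k$ curls. Pinch along the arc to get $U$. The mixed double points are the new one, $p_1$, and $p_2$. Lemma \ref{lem:comm} gives
\[
N\pm U_{p_1}\pm U_{p_2}\in\Cc_{k-1}.
\]
The edges of $M$ and the connecting edges form an alternating cycle of length $2k$ in $U$. In the connected web $U_{p_i}$ it becomes an alternating cycle of length $2(k-1)$. By Lemma \ref{lem:criteria}(iii), both $U_{p_i}$ are decomposable, and hence so is $N$.

Outside Case 1, every boundary circle of $Y$ separates $\Sigma$. The component of $\Sigma\smallsetminus Y$ beyond one of them, say $d$, has positive genus.

Case 2 ($d$ is small). Pinch the two edges of the corresponding bead along an arc which does not separate that component. The result is a necklace $U$ of order $k+1$, whose two new beads are non-separating cycles. Contracting its connecting edges gives two loops, since $k+1$ is even, and all the double points are mixed. For the new bar, $U_p=N$. For any other bar, $U_p$ is a necklace of order $k$ that retains at least one of the two new beads. It is decomposable by Case 1, and Lemma \ref{lem:comm} shows that $N$ is too.

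Case 3 ($d$ is large). View $N$ as a theta with $k-1$ beads threaded on an edge adjacent to the cuff $d$. Add to $Y$ a two-holed torus lying beyond $d$. The union is a neighbourhood of a copy of $H$ with $k-1$ beads threaded on one edge $e\in M_1\cup M_2$, in such a way that $\theta_0=N$. The side of the beaded edge on which $d$ lies determines whether $e\in M_1$ or $e\in M_2$. In either case we can choose $e\notin M'$. We keep the notation of \S\ref{ss:two} for the beaded webs, and work modulo $\Cc_{k-1}$.

In each product considered in the proof of Proposition \ref{prop:hex} for $M_0$ or $M'$, one curve is now a necklace of order $k-1$. These products lie in $\Cc_{k-1}$, and so do $\omega_0$ and $T_3$. The proof of part (i) thus gives $H\equiv[3]N$.

Each term of $T_2$ is a disjoint union of a theta and a circle, one of which carries the beads. If the circle does, the term is a product of webs of orders $1$ and $k-1$. If the theta does, the term is a curve times a necklace of order $k$ with a non-separating cycle. So $T_2\equiv0$ by Case 1. Now \eqref{eq:Q} gives $H+qT_1\equiv0\equiv H+q^{-1}T_1$. Hence $H\equiv0$, and so $N\equiv0$.
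\end{proof}

\begin{theorem}\label{thm:curves}
If $g\ge1$, then $\Sk(\Sigma)$ is generated by curves and thetas. If $g\ge3$, then it is generated by curves.
\end{theorem}

\begin{proof}
Propositions \ref{prop:reduce} and \ref{prop:neck} give $\Sk(\Sigma)=\Cc_1$. A connected web of order one is either a theta or decomposable by Lemma \ref{lem:criteria}(ii). If every component of the complement of a pair of pants is planar, then $g\le2$. So for $g\ge3$, Corollary \ref{cor:theta} applies to every theta.
\end{proof}

\section{Generation via non-separating curves}\label{nonsep}

Until the main results, we assume that $g\ge3$. It remains to show that separating curves lie in $\Nn$.

\begin{lemma}\label{lem:conn}
Every theta with connected complement lies in $\Nn$.
\end{lemma}

\begin{proof}
Its cuffs are non-separating, and its complement has genus $g-2\ge1$. In Corollary \ref{cor:theta}, the curve $d'$ is homologous to $d$, so it is non-separating as well.
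\end{proof}

\begin{proposition}\label{prop:sep}
Let $c$ be a separating curve with positive genus on both sides. Then $c\in\Nn$.
\end{proposition}

\begin{proof}
On each side of $c$, choose an arc that does not separate that side, using the same two endpoints on $c$. The two arcs form a non-separating curve $a$. Identify a neighbourhood of $a$ with $(\mathbb R/2\pi\Z)\times[0,1]$, so that $c$ crosses it upward at angle $0$ and downward at angle $\pi$. We call the intervals $(0,\pi)$ and $(\pi,2\pi)$ the \emph{front} and the \emph{back}.

A neighbourhood $Y$ of $a\cup c$ is a four-holed sphere. Its boundary circles are the lower front, lower back, upper front, and upper back circles. The complement of $Y$ has two components, one attached to the two front circles and one to the two back circles.

In the annulus, let $F$ consist of the two vertical segments joined by a rung across the front. Let $G$ be the same with the rung across the back. Let $\rho$ consist of two segments making a half turn. Each of $F$, $G$, and $\rho^{\pm1}$ reverses the orientations at the angles $0$ and $\pi$. A word of even length in these letters, read from bottom to top, can therefore replace the two segments of $c$ to give a web. By isotopy and \emph{(W3)},
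\begin{equation}\label{eq:words}
\rho F=G\rho,\qquad \rho G=F\rho,\qquad F^2=1+(\text{a cap followed by a cup}),
\end{equation}
and likewise for $G^2$. Call a web \emph{split} if it is obtained by inserting into $c$ a word, a cap, a cup, and another word.

Step 1 (split webs lie in $\Nn$). A split web is the product of a lower part and an upper part. By symmetry, it suffices to treat the lower part. Let $\cap_F$ and $\cap_G$ be the caps across the front and the back, and let $\beta:=F\cap_G=G\cap_F$. The letters $\rho^{\pm1}$ interchange the two caps and preserve $\beta$. Moreover,
\[
F\cap_F=-[2]\cap_F,\qquad F\beta=\cap_G+\cap_F\cdot(a\text{ or }\bar a),
\]
and similarly for $G$. Thus the lower part is a linear combination of the closures of $\cap_F$, $\cap_G$, and $\beta$, multiplied by copies of $a$ and $\bar a$. The first two closures are the lower boundary circles of $Y$, which are non-separating. The third is a theta whose cuffs are these two circles and $a$. Its complement is connected, so Lemma \ref{lem:conn} applies.

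Step 2 (a module of Laurent polynomials). Put $x:=F\rho$ and $y:=F\rho^{-1}$. By \eqref{eq:words}, modulo split webs, $x$ and $y$ commute and are invertible, with
\[
x^{-1}=G\rho^{-1},\qquad y^{-1}=G\rho,\qquad xy=FG,\qquad xy^{-1}=\rho^2 .
\]
Inserting words into $c$ therefore defines a linear map
\[
\lambda\colon\K[x^{\pm1},y^{\pm1}]\longrightarrow\Sk(\Sigma)/\Nn,\qquad \lambda(1)=c .
\]
Let $V$ be its kernel.

Orient $a$ by increasing angle and resolve its two crossings with the vertical segments. At the angles $(0,\pi)$, the resolutions $(I,I)$, $(S,I)$, and $(I,S)$ are $GF$, $F\rho$, and $F\rho^{-1}$. The resolution $(S,S)$ is a front cap followed by a back cup. The two crossings have opposite signs, and both signs change when $a$ is moved from above to below. For $\bar a$, interchange $F$ with $G$ and $\rho$ with $\rho^{-1}$. Since $\Nn$ is stable under left and right multiplication by $a$ and $\bar a$, the space $V$ is stable under multiplication by
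\[
A_\pm:=q^{\pm1}x+q^{\mp1}y+(xy)^{-1},\qquad B_\pm:=q^{\pm1}x^{-1}+q^{\mp1}y^{-1}+xy .
\]
In particular, it is stable under multiplication by $x-y$ and by $x^{-1}-y^{-1}$.

The same resolution shows that the web given by $x$ is a theta joining the lower front and upper back circles. Its complement in $Y$ contains a pair of pants meeting both components of $\Sigma\smallsetminus Y$. So $x\in V$ by Lemma \ref{lem:conn}, and similarly $x^{-1}\in V$. Multiplication by $xy^{-1}=\rho^2$ is a Dehn twist along $a$, which preserves $\Nn$. Hence $V$ contains every monomial of total degree $\pm1$.

Step 3 ($1\in V$). Let $m$ be a monomial of degree $-1$. From $B_\pm m\in V$ we get $q^{\pm1}x^{-1}m+q^{\mp1}y^{-1}m\in V$. As $q^2-q^{-2}$ is invertible, $V$ contains every monomial of degree $-2$.

Multiplying monomials of degree $-1$ by $x-y$ shows that all monomials of degree $0$ are congruent to $1$ modulo $V$. Multiplying monomials of degree $-2$ by $x^{-1}-y^{-1}$ shows that all monomials of degree $-3$ are congruent to $x^{-3}$. The relations $A_+x^{-1}\in V$ and $B_+x^{-2}\in V$ now read
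\[
[2]+x^{-3}\in V,\qquad [2]\,x^{-3}+1\in V .
\]
Therefore $[2]^2-1=[3]$ lies in $V$, and so $c\in\Nn$.
\end{proof}

\begin{lemma}\label{lem:one}
$1\in\Nn$.
\end{lemma}

\begin{proof}
Embed $H$ so that $\partial_1$ and $\partial_2$ bound discs. Then $c:=\partial_0$ bounds a one-holed torus. By \emph{(W1)} and \emph{(W2)}, $\theta_0=-[2][3]$ and $\omega_0=[3]^2$. So $H\in\Nn$ by Proposition \ref{prop:hex}(i). Part (ii) then gives $[3]([3]+c+\bar c)\in\Nn$. Both $c$ and $\bar c$ lie in $\Nn$ by Proposition \ref{prop:sep}.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $c$ be a separating curve with a planar side. Then $c\in\Nn$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the other side, which has genus $g$.

We first claim that a theta $\theta\subseteq\Sigma'$ lies in $\Nn$ if its cuffs are $c$ and two non-separating curves $\ell_1,\ell_2$. We may regard $\theta$ as obtained by pinching $\ell_1\sqcup\ell_2$ along an arc from the right of $\ell_1$ to the left of $\ell_2$. The component beyond $\ell_1$ and $\ell_2$ has genus $g-1$, and it contains an arc from the right of $\ell_2$ to the left of $\ell_1$. Pinching along this second arc alone gives a theta $\theta'$, and pinching along both arcs gives a web $U$. Contracting the two bars of $U$ gives two curves that cross twice with the same sign. They are non-separating, so \eqref{eq:expand} gives
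\[
U+q^{\pm1}(\theta+\theta')+q^{\pm2}\ell_1\ell_2\in\Nn .
\]
Hence $\theta+\theta'\in\Nn$. The component beyond the third cuff of $\theta'$ has genus $g-1$. We apply Corollary \ref{cor:theta} in this component. The curve $d'$ separates $\Sigma$ into pieces of genus $2$ and $g-2$, so $\theta'\in\Nn$ by Proposition \ref{prop:sep}. This proves the claim.

Now embed $H$ in $\Sigma'$ so that $\partial_0$ is parallel to $c$, while $\partial_1$ and $\partial_2$ are attached to one connected subsurface of genus $g-2$. The claim gives $\theta_1,\theta_2\in\Nn$. The cuffs of $\theta_0$ are $\partial_1$, $\partial_2$, and a separating curve with positive genus on both sides. Corollary \ref{cor:theta}, applied beyond $\partial_1$, gives $\theta_0\in\Nn$. Also $\omega_0=\partial_1\bar\partial_2\in\Nn$. By Proposition \ref{prop:hex}(i), first $H\in\Nn$, and then
\[
\omega_1=\partial_2\,\bar\partial_0\in\Nn,\qquad \omega_2=\partial_0\,\bar\partial_1\in\Nn .
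\]
Thus $ac\in\Nn$ for one non-separating curve $a\subseteq\Sigma'$. The mapping class group of $\Sigma'$ fixes $c$ and acts transitively on oriented non-separating curves. So $ac\in\Nn$ for all such $a$. By Lemma \ref{lem:one} applied to $\Sigma'$, the unit is a linear combination of non-empty products of these curves. Multiplying by $c$ gives $c\in\Nn$.
\end{proof}

\subsection*{The main results}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact connected oriented surface of genus $g\ge3$. Then $\Sk(\Sigma)$ is generated as a $\K$-algebra by non-separating curves.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sep} and Lemmas \ref{lem:one} and \ref{lem:planar}, $\Nn$ is a subalgebra containing every curve. It equals $\Sk(\Sigma)$ by Theorem \ref{thm:curves}.
\end{proof}

\begin{corollary}\label{cor:humphries}
Let $g\geq3$, and let $\Gamma$ be a set of non-separating curves, closed under reversal, any two of which meet at most once up to isotopy. If their Dehn twists generate the mapping class group of $\Sigma$, then $\Gamma$ generates $\Sk(\Sigma)$. In particular, if $\Sigma$ has at most one boundary component, the $4g+2$ oriented Humphries curves generate $\Sk(\Sigma)$.
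\end{corollary}

\begin{proof}
We follow \cite{San}. Suppose that $a,b\in\Gamma$ meet once, and let $\ep$ be the sign of the crossing in $ab$. By \eqref{eq:cross}, $q^{\ep/3}ab-q^{-\ep/3}ba$ is $\ep z$ times the oriented smoothing of $a\cup b$. The smoothings of $a\cup b$ and $\bar a\cup b$ are the images of $b$ under the Dehn twist along $a$ and its inverse, in some order. Hence the subalgebra generated by $\Gamma$ is stable under the mapping class group. It therefore contains every non-separating curve, and Theorem \ref{thm:main} applies. The $2g+1$ Humphries curves satisfy the hypotheses \cite{Humphries,FM}.
\end{proof}

\begin{proposition}\label{prop:low}
Let $g\in\{1,2\}$. Then non-separating curves generate $\Sk(\Sigma)$ if and only if $\Sigma$ is the closed torus.
\end{proposition}

\begin{proof}
On the closed torus, every separating curve bounds a disc. The complement of a theta has Euler characteristic $1$, so one of its components is a disc and \emph{(W2)} applies. Theorem \ref{thm:curves} thus settles this case.

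Capping a boundary circle with a disc induces a surjection of skein algebras, and it preserves non-separating curves. So it remains to treat the one-holed torus and the closed surface of genus two. On these, the elliptic or hyperelliptic involution sends each non-separating curve $a$ to $\bar a$ and fixes each separating curve; see \cite{HS} for genus two. Reversing all edges of all webs is also an algebra automorphism. The composite of the two fixes every non-separating curve, and sends a non-contractible separating curve $c$ to $\bar c$. These are distinct basis elements, so $c$ is not in the subalgebra generated by non-separating curves.
\end{proof}

Finally, let $\K=\mathbb C$ and $q^{1/3}=1$. Then $\Sk(\Sigma)$ is commutative, and a loop defines an element depending only on its free homotopy class. Products of loops span $\Sk(\Sigma)$, by \eqref{eq:expand} and induction on the order. The limit of $z^{-1}$ times the commutator is Goldman's Poisson bracket \cite{Goldman}. On loops it is
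\begin{equation}\label{eq:goldman}
\{\alpha,\beta\}=[\alpha,\beta]-\tfrac13(\alpha\cdot\beta)\,\alpha\beta ,
\end{equation}
where $[\alpha,\beta]$ is the signed sum of the smoothings at the intersection points, and $\alpha\cdot\beta$ is the intersection number.

\begin{proposition}\label{prop:classical}
Let $\K=\mathbb C$, $q^{1/3}=1$, and $g\ge2$. Then the set of all curves does not generate $\Sk(\Sigma)$ as a Poisson algebra.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the group algebra of $H_1\big(\Sigma;\Z^3/\Z(1,1,1)\big)$. Write $x_i^\alpha\in\Lambda$ for the class of a loop $\alpha$ with the $i$-th basis vector as coefficient. Colour the edges and circles of a web by $1,2,3$, with distinct colours at each vertex. Each colouring defines a cycle, and hence a monomial of $\Lambda$. Multiply this monomial by $s+\eta$ at each sink and by $s-\eta$ at each source. Here $\eta^2=0$, and $s=\pm1$ is the sign of the cyclic order of the colours at the vertex. Let $\Phi\in\Lambda[\eta]$ be the sum over all colourings.

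The map $\Phi$ respects \emph{(W1)--(W3)}. A circle gives $3$, and a bigon gives $\sum_s-(1+2s\eta)=-2$. A square gives $\sum_s(1+4s\eta)=2$ if its four outer colours agree. It gives $1$ if they are $i,i,j,j$ in cyclic order with $i\ne j$, and $0$ otherwise.

Consider a crossing $I+S$ with incoming colours $i$ on the left and $j$ on the right. The colours go straight through with weight $1$. If $i\neq j$, they may instead follow $S$, with weight $-2\eta s_{ij}$, where $s_{ij}=-s_{ji}$ is the sign at the sink of $I$. Since $\eta^2=0$, this can happen at only one crossing of a system of loops, which must then be a self-crossing. It follows that $\Phi\colon\Sk(\Sigma)\to\Lambda[\eta]$ is an algebra homomorphism, and that
\[
\Phi(\alpha)=\sum_ix_i^\alpha-2\eta\sum_p\sum_{i\ne j}s_{ij}\,x_i^{\alpha'_p}x_j^{\alpha''_p}.
\]
Here $\alpha'_p$ and $\alpha''_p$ are the left and right loops obtained by smoothing $\alpha$ at the self-intersection $p$.

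The inner sum is skew-symmetric in the two loops, and it vanishes if one of them is contractible. So the coefficient of $\eta$ is a linear function of the Turaev cobracket $\sum_p\alpha'_p\wedge\alpha''_p$, in which contractible loops are set to zero. By \cite{Turaev}, the cobracket is a $1$-cocycle for $[\ ,\ ]$, so its kernel is a Lie subalgebra. This kernel is graded by homology and contains all curves. By \eqref{eq:goldman}, the subalgebra that it generates is a Poisson subalgebra, and $\Phi$ maps it into $\Lambda$.

On the other hand, since $g\ge2$, there is a figure-eight loop whose two lobes are linearly independent in homology. For this loop the six monomials in the inner sum are distinct, so its image is not in $\Lambda$.
\end{proof}

\begin{remark}\label{rem:open}
Over a field, Theorem \ref{thm:main} covers every $q$ with $q^4\neq1$ and $q^6\ne1$, including roots of unity, in any characteristic. Proposition \ref{prop:classical} shows that some restriction on $q$ is needed, but we have not decided the cases where $q^2$ has order $2$ or $3$. In genus one and two, we do not know in general whether the thetas in Theorem \ref{thm:curves} can be dropped once separating curves are allowed. The corresponding problem for $SL_n$ with $n\geq4$ also remains open. Our proof uses the fact that every edge of an $SL_3$ web can be read as the bar of a crossing, and we know no substitute for this in higher rank.
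\end{remark}

\end{document}
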